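\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\operatorname{\mathbf E}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\Obj}{\operatorname{Obj}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\eps}{\varepsilon}

\title{Bayesian Combinatorial Auctions:\\ A Short Proof of the Market Expansion Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alaei's market expansion theorem turns $\alpha$-approximate single buyer mechanisms into a
$\gamma_k\alpha$-approximate multi buyer mechanism, where $k$ is the smallest supply of an item and
$\gamma_k\ge 1-\frac{1}{\sqrt{k+3}}$. Its one difficult step is the analysis of an online rounding rule, the
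conservative magician. We give a self-contained proof of the theorem in which that step is a single
induction: the expected number of units used beyond any given level stays below an explicit quadratic. The
induction step amounts to completing a square. The argument treats all $k$ at once and gives the stronger
bound $\gamma_k\ge 1-\frac{1}{1+\sqrt k}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Limited supply ties together the decisions that a seller makes for different buyers, even when their types
are independent. Alaei~\cite{A14} showed that these decisions can be separated at small cost, in two steps:
(i) impose the supply constraints in expectation only, which leaves one problem per buyer; (ii) round the
solution so that no item is ever oversold. The first step is a short relaxation argument. The second rests on
the following claim. If independent requests for an item arrive online, and their expected number is at most
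the supply $k$, then each request can be granted with probability $\gamma=1-\frac{1}{\sqrt{k+3}}$.

We keep Alaei's mechanisms and his rounding rule, and replace the proof of this claim. Let $W$ be the number
of units the rule has used so far, and let $s$ be the expected number of requests so far. We show that, for
$\gamma\le 1-\frac{1}{1+\sqrt k}$, each arrival preserves the inequalities
\[
  \E[(W-\ell)^+]\;\le\;\frac{1-\gamma}{2}\,\bigl((s-\ell)^2+k-\ell\bigr),\qquad \ell=0,1,\dots,k .
\]
At $s=k$ and $\ell=k-1$ the right side equals $1-\gamma$. So the supply runs out with probability at most
$1-\gamma$, which is exactly what the rule needs. Since $(1+\sqrt k)^2\ge k+3$, the original bound follows for
every $k\ge1$.

The new argument is Lemma~\ref{lem:overflow} in \S\ref{sec:analysis}, and it can be read directly after
\S\ref{sec:magician}. The reduction from auctions to rounding (\S\ref{sec:decompose}, \S\ref{sec:mechs},
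\S\ref{sec:multi} and the appendix) is due to Alaei. We reprove it so that no outside result is needed.

\subsection{Related Work}

The closest work is the original analysis \cite{A14}, which is also used in \cite{AHL12}. It pictures the
distribution of $W$ as sand behind a moving barrier. It first proves that the distribution function decays
geometrically away from the barrier, with a separate case for rounds in which the barrier moves. It then
bounds the mean distance from the sand to the barrier, and derives a condition on $\gamma$ from the first
time the barrier would go too far. Finally, it verifies that condition by an estimate for $k\ge7$ and by direct
calculation for $k<7$. Our invariant does not mention the barrier, and none of these steps is needed.

The rounding problem is now known as online contention resolution \cite{FSZ16} for uniform matroids. Jiang, Ma
and Zhang~\cite{JMZ22} determine its optimal constant by LP duality, a reduction to Poisson arrivals, and a
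differential equation; the same constants arise for Poisson arrivals in \cite{WTB18}. Dinev and
Weinberg~\cite{DW24} give a rule that is simpler to run than the magician. Their random walk analysis takes a
few pages and yields $1-\frac{3}{\sqrt k}$, which does not recover Alaei's bound. Aminian, Niazadeh and
Nuti~\cite{ANN26} obtain $\Pr[Q<k\mid Q\le k]$ for $Q\sim\mathrm{Poisson}(k)$. They fit a maximum entropy
distribution to the whole vector of request probabilities, bound the probability that a sample from it has
room for another element, and implement it online by resampling. The constants in \cite{JMZ22,ANN26} already
improve on Alaei's. Our contribution is a short and elementary proof.

Integrating a distribution function and comparing the result with a supersolution is a familiar technique for
Root's barrier in the Skorokhod embedding problem \cite{CW13,GOR15}. Our induction is a discrete comparison
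of that kind, although it uses no result from that theory.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Model.}
There are $n$ buyers and $m$ items, with $k_j\ge1$ units of item $j$; let $k=\min_j k_j$. Buyer $i$ has a
private type $t_i$ with a known distribution. A mechanism gives her a bundle $X_i$ and charges her $P_i$. We
seek a mechanism of large expected objective value in a given space $\MM$ of feasible mechanisms. We write
$z^+=\max(z,0)$.

\paragraph{Assumptions.}
We work under the assumptions of \cite{A14}.
\begin{enumerate}[({A}1)]
\item The types are independent.
\item The objective has the form $\sum_i \Obj_i(t_i,X_i,P_i)$.
\item A buyer gets at most one unit of each item, so $X_i\subseteq[m]$. This is relaxed in \S\ref{sec:multi}.
\item Every mechanism in $\MM$ is Bayesian incentive compatible (BIC).
\item $\MM$ is closed under random mixtures.
\item Let $[[M]]_i$ be the single buyer mechanism that runs $M$ on buyer $i$ and samples the other types from
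their distributions, and let $\MM_i=\{[[M]]_i: M\in\MM\}$. A mechanism $M$ lies in $\MM$ if and only if it
never exceeds the supply and $[[M]]_i\in\MM_i$ for all $i$.
\end{enumerate}
By (A4) and (A5), each $\MM_i$ consists of incentive compatible mechanisms and is closed under mixtures.

\paragraph{Single buyer problem.}
A single buyer mechanism \emph{obeys} $y\in[0,1]^m$ if it allocates each item $j$ with probability at most
$y_j$, over the buyer's type and its own coins. An \emph{$\alpha$-approximate single buyer mechanism} for
buyer $i$ is a family $M_i\langle y\rangle\in\MM_i$, together with a concave \emph{benchmark} $R_i$, such that
for every $y$:
\begin{enumerate}[(i)]
\item $M_i\langle y\rangle$ obeys $y$ and has expected objective value at least $\alpha R_i(y)$;
\item every mechanism in $\MM_i$ that obeys $y$ has expected objective value at most $R_i(y)$.
\end{enumerate}
It is understood that $M_i\langle y\rangle$ does not offer items with $y_j=0$. For $S\subseteq[m]$, the vector
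$y[S]$ agrees with $y$ on $S$ and is zero elsewhere.

\section{Decomposition and Main Result}
\label{sec:decompose}

\paragraph{Multi buyer benchmark.}
Throughout, $\bar x$ denotes an optimal solution of the convex program
\[
  \text{maximize }\sum_i R_i(y_i)\quad\text{subject to}\quad
  \sum_i y_{ij}\le k_j\ \ \forall j,\qquad y_i\in[0,1]^m\ \ \forall i. \tag{CP}\label{eq:cp}
\]

\begin{theorem}
\label{thm:bench}
Every $M\in\MM$ has expected objective value at most $\sum_i R_i(\bar x_i)$.
\end{theorem}
\begin{proof}
Let $y_{ij}$ be the probability that $M$ gives item $j$ to buyer $i$. Taking expectations in the supply
constraints shows that $y$ is feasible for \eqref{eq:cp}. Since $[[M]]_i\in\MM_i$ obeys $y_i$, buyer $i$
contributes at most $R_i(y_i)$. Now sum over $i$.
\end{proof}

\paragraph{Main result.}
The constant $\gamma_k$ below is Alaei's, and we recall it in Definition~\ref{def:gk}.

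\begin{theorem}[Market Expansion]
\label{thm:main}
Suppose that every buyer has an $\alpha$-approximate single buyer mechanism, and that the hypotheses of
Theorem~\ref{thm:pre} or of Theorem~\ref{thm:post} hold. Then for every $\gamma\in[0,\gamma_k]$ there is a
mechanism in $\MM$ that obtains at least a $\gamma\alpha$ fraction of the optimal expected objective value.
It solves \eqref{eq:cp} once, runs one single buyer mechanism per buyer, and takes polynomial additional
time. Moreover,
\[
  \gamma_k\;\ge\;1-\frac{1}{1+\sqrt k}\;\ge\;1-\frac{1}{\sqrt{k+3}} .
\]
\end{theorem}

The bound on $\gamma_k$ comes from Theorem~\ref{thm:magician}, and the mechanisms from Theorems~\ref{thm:pre}
and~\ref{thm:post}.

\section{The Magician's Problem}
\label{sec:magician}

We use the vocabulary of \cite{A14}. A wand stands for a unit of an item, opening a box stands for making the
item available to a buyer, and a broken wand stands for a sale.

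\begin{definition}[Magician's Problem]
Boxes with labels $x_1,\dots,x_n\in[0,1]$ are revealed in turn to a magician who owns $k$ wands. The labels
are fixed beforehand and satisfy $\sum_i x_i\le k$. He opens or skips each box as it comes, and he needs an
unbroken wand to open it. Opening box $i$ breaks one wand with probability at most $x_i$, conditionally on
everything that came before. The labels are \emph{exact} if this probability always equals $x_i$. His goal is
to open every box with probability at least $\gamma$.
\end{definition}

The conservative magician opens each box on the $\gamma$ fraction of runs in which he has broken the fewest
wands. We express his random tie-breaking by adding a uniform variable.

\begin{definition}[$\gamma$-Conservative Magician]
\label{def:magician}
Let $U_1,U_2,\dots$ be independent and uniform on $[0,1)$. The magician opens box $i$ if and only if
\[
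  (\text{number of wands broken so far})+U_i<\tau_i .
\]
The thresholds $\tau_i$ are deterministic. They are defined recursively from the \emph{reference run}, which
applies this rule with exact labels and unlimited wands. Let $W_i$ be the number of wands that the reference
run breaks on boxes $1,\dots,i$, with $W_0=0$. Then $\tau_i$ is the least nonnegative number such that
\[
  \Pr[W_{i-1}+U_i<\tau_i]=\gamma .
\]
\end{definition}

The threshold exists because $W_{i-1}+U_i$ is bounded and has no atoms. It depends only on $\gamma$ and the
earlier labels. If all thresholds are at most $k$, the rule never opens a box once $k$ wands are broken, so
$k$ wands suffice on every run.

\begin{theorem}[$\gamma$-Conservative Magician]
\label{thm:magician}
\leavevmode
\begin{enumerate}[(a)]
\item Given enough wands, the magician opens each box with probability at least $\gamma$, and with
probability exactly $\gamma$ if the labels are exact.
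\item If $\gamma\le 1-\frac{1}{1+\sqrt k}$ and $\sum_i x_i\le k$, then all thresholds are at most $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
The proof is in \S\ref{sec:analysis}.
\end{proof}

\begin{definition}[$\gamma_k$]
\label{def:gk}
Call $\gamma$ \emph{safe} for $k$ if, for every integer $k'\ge k$, all thresholds are at most $k'$ whenever
$\sum_i x_i\le k'$. Let $\gamma_k$ be the largest safe value.
\end{definition}

By part (b), every $\gamma\le1-\frac1{1+\sqrt k}$ is safe for $k$. More generally, the safe values form the
interval $[0,\gamma_k]$; see Remark~\ref{rem:compute}.

\section{The Multi Buyer Mechanisms}
\label{sec:mechs}

Both mechanisms start by solving \eqref{eq:cp}. They assign to each item $j$ its own $\gamma$-conservative
magician with $k_j$ wands, and they process the buyers in an arbitrary fixed order. The following property
limits the loss from withholding items.

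\begin{definition}[Cost Shares]
A function $f$ on subsets of $[m]$ \emph{has cost shares} if there are numbers $\xi(j,S)\ge0$ that are budget
balanced, meaning $\sum_{j\in S}\xi(j,S)=f(S)$, and cross monotonic, meaning $\xi(j,S)\ge\xi(j,T)$ whenever
$j\in S\subseteq T$.
\end{definition}

\subsection{Pre-Rounding}

\begin{definition}[$\gamma$-Pre-Rounding]
For each buyer $i$ in turn:
\begin{enumerate}[(I)]
\item Show each magician $j$ a box labeled $\bar x_{ij}$. Let $S_i$ be the set of $j$ whose box is opened.
\item Serve the buyer with $M_i\langle\bar x_i[S_i]\rangle$.
\item For each item $j$ that she receives, break a wand of magician $j$.
\end{enumerate}
\end{definition}

\begin{theorem}[$\gamma$-Pre-Rounding]
\label{thm:pre}
Suppose that each $M_i$ is $\alpha$-approximate, and that $S\mapsto R_i(y[S])$ has cost shares for all $i$ and
$y$. For $\gamma\in[0,\gamma_k]$, the $\gamma$-pre-rounding mechanism lies in $\MM$, is dominant strategy
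incentive compatible, and is $\gamma\alpha$-approximate.
\end{theorem}
\begin{proof}
The proof is in Appendix~\ref{sec:proofs}.
\end{proof}

\subsection{Post-Rounding}

\begin{definition}[$\gamma$-Post-Rounding]
Run the mechanisms $M_i\langle\bar x_i\rangle$ independently to get tentative bundles $X_i'$ and payments
$P_i'$. Let $\hat x_{ij}=\Pr[j\in X_i']\le\bar x_{ij}$, computed ex ante for a truthful buyer. For each buyer
$i$ in turn:
\begin{enumerate}[(I)]
\item Show each magician $j$ a box labeled $\hat x_{ij}$. Let $S_i$ be the set of $j$ whose box is opened.
\item Give the buyer $X_i'\cap S_i$ and charge her $\gamma P_i'$.
\item For each $j\in X_i'\cap S_i$, break a wand of magician $j$.
\end{enumerate}
\end{definition}

As in \cite{A14}, this mechanism needs four more assumptions.
\begin{enumerate}[({A}$'$1)]
\item The probabilities $\hat x_{ij}$ can be computed efficiently.
\item $\Obj_i(t_i,X,P)=f_{i,t_i}(X)+c_iP$, where $c_i\ge0$ is a constant and $f_{i,t_i}$ has cost shares.
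\item The resulting mechanism meets whatever constraints $\MM$ imposes beyond BIC and supply.
\item Each buyer has a matroid on $[m]$, and her type determines nonnegative item weights. Her utility is the
largest weight of an independent subset of her bundle, minus her payment. Tentative bundles are normalized to
be independent sets.\footnote{The proof in \cite{A14} makes the same normalization, and we take the matroid to
be fixed, as in the application there. For revenue and welfare the normalization costs nothing. Prune $X_i'$
to a heaviest independent subset under the reported weights. This preserves a truthful buyer's value and
cannot raise that of a misreporting buyer. Breaking wands according to the unpruned bundle keeps the labels
exact.}
\end{enumerate}

\begin{theorem}[$\gamma$-Post-Rounding]
\label{thm:post}
Suppose that each $M_i$ is $\alpha$-approximate and that (A$'$1)--(A$'$4) hold. For $\gamma\in[0,\gamma_k]$,
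the $\gamma$-post-rounding mechanism lies in $\MM$, is BIC, and is $\gamma\alpha$-approximate.
\end{theorem}
\begin{proof}
The proof is in Appendix~\ref{sec:proofs}.
\end{proof}

\section{Analysis of the Magician}
\label{sec:analysis}

We now prove the two parts of Theorem~\ref{thm:magician}.

\paragraph{Part (a).}
The reference run opens each box with probability $\gamma$ by definition, which settles the case of exact
labels. In general, couple the actual run with the reference run. Use the same $U_i$ in both, and let a fresh
uniform $V_i\in[0,1)$ decide breakage. An opened box breaks a wand in the reference run if $V_i<x_i$, and in
the actual run if $V_i$ is below the actual conditional breaking probability, which is at most $x_i$.

Each count of broken wands grows by at most one per box. When the counts are equal, both runs make the same
decision, and an actual break forces a reference break. So the actual count never exceeds the reference count,
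and the actual run opens every box that the reference run opens.

\paragraph{Part (b).}
This part concerns only the reference run. Put
\[
  \eps=1-\gamma,\qquad s_i=x_1+\dots+x_i,\qquad L_i(\ell)=\E[(W_i-\ell)^+].
\]
The hypothesis on $\gamma$ says exactly that $\gamma\le\eps\sqrt k$.

\begin{lemma}[Overflow]
\label{lem:overflow}
If $\gamma\le\eps\sqrt k$, then for all $i\ge0$ and $\ell\in\{0,\dots,k\}$,
\[
  L_i(\ell)\le\frac{\eps}{2}\bigl((s_i-\ell)^2+k-\ell\bigr).
\]
\end{lemma}
\begin{proof}
Box $i$ increases $(W-\ell)^+$ by one precisely when $\ell\le W_{i-1}+U_i<\tau_i$ and the wand breaks. The
first event has probability $(\gamma-\Pr[W_{i-1}<\ell])^+$. Hence
\begin{equation}
\label{eq:rec}
  L_i(\ell)=L_{i-1}(\ell)+x_i\bigl(\Pr[W_{i-1}\ge\ell]-\eps\bigr)^+ .
\end{equation}
For $\ell=0$ this gives $L_i(0)=\gamma s_i\le\eps\sqrt k\,s_i\le\frac{\eps}{2}(s_i^2+k)$, as required.

For $\ell\ge1$ we use induction on $i$. The claimed bound is nonnegative, so it holds when $L_i(\ell)=0$, and
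in particular when $i=0$. If $L_i(\ell)>0$, then some increment in \eqref{eq:rec} was positive at or before
box $i$. As $W$ never decreases, this implies $\Pr[W_{i-1}\ge\ell]>\eps$, so we may drop the positive part in
\eqref{eq:rec}. Substitute $\Pr[W_{i-1}\ge\ell]=L_{i-1}(\ell-1)-L_{i-1}(\ell)$ and write $d=s_{i-1}-\ell$. The
induction hypothesis gives
\begin{align*}
  L_i(\ell)&=(1-x_i)\,L_{i-1}(\ell)+x_i\,L_{i-1}(\ell-1)-\eps x_i\\
  &\le\frac{\eps}{2}\Bigl((1-x_i)\bigl(d^2+k-\ell\bigr)+x_i\bigl((d+1)^2+k-\ell+1\bigr)-2x_i\Bigr)\\
  &=\frac{\eps}{2}\bigl(d^2+2dx_i+k-\ell\bigr)
  \;\le\;\frac{\eps}{2}\bigl((d+x_i)^2+k-\ell\bigr).
\end{align*}
Since $d+x_i=s_i-\ell$, the induction is complete.
\end{proof}

Appending boxes does not change earlier thresholds, so we may assume $s_n=k$. Then for every $i$,
\[
  \Pr[W_{i-1}\ge k]\le\Pr[W_n\ge k]\le L_n(k-1)\le\frac{\eps}{2}(1+1)=\eps .
\]
Thus $\Pr[W_{i-1}+U_i<k]\ge\gamma$, that is, $\tau_i\le k$. This proves Theorem~\ref{thm:magician}. \qed

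\begin{remark}[Computation and smaller $\gamma$]
\label{rem:compute}
Equation \eqref{eq:rec} and the identity $\Pr[W_i\ge\ell]=L_i(\ell-1)-L_i(\ell)$ give the distribution of
$W_i$, and hence $\tau_{i+1}$, in $O(n)$ arithmetic operations per box. They also show that this distribution
is continuous in $\gamma$. So the conditions $\Pr[W_{i-1}<k']\ge\gamma$ that define safety are closed, and a
largest safe value exists.

Every value $\gamma'$ below a safe $\gamma$ is safe too. Drive both reference runs by the same $U_i$ and $V_i$.
If $W'_{i-1}\le W_{i-1}$ always, then $\tau_i'\le\tau_i$. At equal counts the $\gamma'$-run therefore breaks a
wand only if the $\gamma$-run does, so $W'_i\le W_i$. By induction, $\tau_i'\le\tau_i$ for all $i$.
\end{remark}

\section{Multi Unit Demands}
\label{sec:multi}

Suppose now that buyers may receive several units of an item, but never more than a $\frac1k$ fraction of its
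supply, for some integer $k\ge1$. The cap for item $j$ is then $b_j=\lfloor k_j/k\rfloor$ units, and items
with $b_j=0$ can be discarded. Number the units of item $j$, and treat each residue class modulo $b_j$ as a
separate item. Each new item has at least $k$ units.

A buyer who gets at most one unit of each new item respects the cap. Conversely, any allocation that respects
the caps can be realized by handing the buyers consecutive blocks of units, and a block of length at most
$b_j$ meets each residue class at most once. The two markets therefore admit the same allocations and
payments, and the new one satisfies (A3). So Theorem~\ref{thm:main} holds with the same $\gamma_k$. As in
\cite{A14}, its hypotheses on the single buyer mechanisms then refer to the new market.

\section{Conclusion}

Two features of the proof account for its brevity.
\begin{itemize}
\item \textbf{No barrier.} Wherever the expected overflow is positive, it obeys a linear recurrence in which
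the thresholds do not appear. One nonnegative quadratic can therefore bound it at all times and levels.
\item \textbf{No small cases.} The restriction on $\gamma$ is used only at level zero, together with
$2\sqrt k\,s\le s^2+k$. The same line gives the factor $\frac12$ for $k=1$ and a loss below $\frac1{\sqrt k}$
for every $k$.
\end{itemize}

\begin{thebibliography}{9}

\bibitem{A14} S.~Alaei.
Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers.
\emph{SIAM J. Comput.} 43(2):930--972, 2014. Preliminary version in FOCS 2011. arXiv:1106.0961.

\bibitem{AHL12} S.~Alaei, M.~Hajiaghayi, and V.~Liaghat.
Online prophet-inequality matching with applications to ad allocation. In \emph{EC}, 2012.

\bibitem{ANN26} M.~R.~Aminian, R.~Niazadeh, and P.~Nuti.
Stationary online contention resolution schemes: Theory and applications to Bayesian online resource
allocation. arXiv:2603.21532, 2026.

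\bibitem{CW13} A.~M.~G.~Cox and J.~Wang.
Root's barrier: Construction, optimality and applications to variance options.
\emph{Ann. Appl. Probab.}, 2013. arXiv:1104.3583.

\bibitem{DW24} A.~Dinev and S.~M.~Weinberg.
Simple and optimal online contention resolution schemes for $k$-uniform matroids.
In \emph{ITCS}, 2024. arXiv:2309.10078.

\bibitem{FSZ16} M.~Feldman, O.~Svensson, and R.~Zenklusen.
Online contention resolution schemes. In \emph{SODA}, 2016.

\bibitem{GOR15} P.~Gassiat, H.~Oberhauser, and G.~dos~Reis.
Root's barrier, viscosity solutions of obstacle problems and reflected FBSDEs.
\emph{Stochastic Process. Appl.}, 2015. arXiv:1301.3798.

\bibitem{JMZ22} J.~Jiang, W.~Ma, and J.~Zhang.
Tight guarantees for multi-unit prophet inequalities and online stochastic knapsack.
\emph{Oper. Res.} 73(3):1703--1721, 2025. Preliminary version in SODA 2022. arXiv:2107.02058.

\bibitem{WTB18} X.~Wang, V.-A.~Truong, and D.~Bank.
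Online advance admission scheduling for services with customer preferences. arXiv:1805.10412, 2018.

\end{thebibliography}

\appendix

\section{Deferred Proofs}
\label{sec:proofs}

Both proofs follow \cite{A14} and share one inequality. Suppose that $f$ has cost shares $\xi$, and that a
random set $S$ contains each item with probability at least $\gamma$. Then for every fixed $T\subseteq[m]$,
\begin{equation}
\label{eq:share}
  \E[f(S\cap T)]=\E\Bigl[\sum_{j\in S\cap T}\xi(j,S\cap T)\Bigr]
  \ge\sum_{j\in T}\Pr[j\in S]\,\xi(j,T)\ge\gamma f(T).
\end{equation}
In both mechanisms, the labels shown to magician $j$ sum to at most $k_j$, and $\gamma$ is safe for
$k\le k_j$. His thresholds are therefore at most $k_j$. Every allocated unit requires an opened box and breaks
a wand, so the supply is respected whatever the buyers report.

\begin{proof}[Proof of Theorem~\ref{thm:pre}]
The type of buyer $i$ is independent of $S_i$ and of all earlier events. Conditionally on these, she receives
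item $j$ with probability at most $\bar x_{ij}$. So Theorem~\ref{thm:magician}(a) applies and gives
$\Pr[j\in S_i]\ge\gamma$. By \eqref{eq:share} with $T=[m]$, her expected contribution to the objective is at
least
\[
  \alpha\,\E\bigl[R_i(\bar x_i[S_i])\bigr]\ge\gamma\alpha R_i(\bar x_i).
\]
Summing over $i$ and using Theorem~\ref{thm:bench} gives the approximation factor.

Whatever the others report, buyer $i$ cannot influence $S_i$, and $M_i\langle\bar x_i[S]\rangle$ is incentive
compatible for every $S$. Truthful reporting is thus a dominant strategy. Finally, the mechanism induced on
buyer $i$ is a finite mixture of members of $\MM_i$, so it lies in $\MM_i$. By (A6), the whole mechanism lies
in $\MM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:post}]
Fix a buyer $i$ and let the others be truthful. Their tentative bundles are independent, so the labels of the
earlier boxes are exact. Theorem~\ref{thm:magician}(a) gives $\Pr[j\in S_i]=\gamma$. The set $S_i$ depends only
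on the earlier buyers and the magicians' coins, so it is independent of $(t_i,X_i',P_i')$ however buyer $i$
reports.

Let $w$ be her true weights. By (A$'$4), her value is additive on subsets of $X_i'$. For any report, her
expected utility is therefore
\[
  \E\Bigl[\sum_{j\in X_i'\cap S_i}w_j-\gamma P_i'\Bigr]=\gamma\,\E\Bigl[\sum_{j\in X_i'}w_j-P_i'\Bigr].
\]
This is $\gamma$ times her utility for the same report in $M_i\langle\bar x_i\rangle$, which the truth
maximizes. So the mechanism is BIC, and by (A$'$3) it lies in $\MM$.

For the objective, condition on $(t_i,X_i',P_i')$ and apply \eqref{eq:share} with $T=X_i'$. This gives
\[
  \E\bigl[f_{i,t_i}(X_i'\cap S_i)+c_i\gamma P_i'\bigr]
  \ge\gamma\,\E\bigl[f_{i,t_i}(X_i')+c_iP_i'\bigr]\ge\gamma\alpha R_i(\bar x_i).
\]
Summing over $i$ and using Theorem~\ref{thm:bench} finishes the proof.
\end{proof}

\end{document}
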